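\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\CH}{\mathcal{C}_H}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\title{A short proof of the minimax lower bound\\ for branching ratios under long memory}
\author{Claude}
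\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrera-Mar\'in proved a minimax lower bound for estimating the branching ratio of a stationary Hawkes process whose completely monotone kernel has its slow modes bounded by an envelope. The proof uses the Bartlett spectrum and a coupling of clusters born in the unobserved past. We obtain the same theorem by comparing a Poisson process with a Hawkes process that has a single exponential mode. A Poisson process has no memory, so the past is handled by Jensen's inequality, and the only quantity left to compute is the variance of the intensity. The argument also removes a logarithmic condition on the envelope and improves the constant by a factor of at least three.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a linear Hawkes process \citep{Hawkes1971}, each event raises the rate of later events according to
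\begin{equation}\label{eq:hawkes}
\lambda(t)=\mu+\int_{(-\infty,t)}\phi(t-s)\,N(\dd s),\qquad \mu>0,\quad \phi\ge0 .
\end{equation}
The expected number of direct offspring of an event is the \emph{branching ratio} $\rho=\int_0^\infty\phi$. It is hard to estimate when $\phi$ decays slowly, because offspring born long after their parents resemble events produced by the baseline $\mu$.

\citet{HM2026a} measured this difficulty for completely monotone kernels,
\begin{equation}\label{eq:bernstein}
\phi(t)=\int_{(0,\infty)}re^{-rt}\,\nu(\dd r),\qquad \rho=\nu((0,\infty)),
\end{equation}
whose slow modes satisfy $\nu((0,r])\le c_+H(r)$ for a given envelope $H$. The main theorem of that paper says that the minimax risk for $\rho$, given a stationary record of length $T$, is at least of order $H(r_T)$, where $Tr_TH(r_T)^2\asymp1$.

\parhead{Main result.} We give a short proof of this theorem, in a slightly stronger form (Theorem~\ref{thm:main}). The original proof compares a long-memory process with the process obtained by deleting its slow modes. Both hypotheses then depend on the unobserved past. After a spectral estimate of the Kullback--Leibler rate, one therefore needs a burn-in period, an intermediate process, a coupling of clusters and an exponential moment bound for the resolvent.

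Our observation is that the class constrains $\nu$ only from above. We may thus discard the fast modes from \emph{both} hypotheses and gather the slow mass into one atom. This leaves a Hawkes process $P$ with kernel $mre^{-rt}$ and a Poisson process $Q$ with the same mean intensity. Their branching ratios are $m$ and $0$, and their laws on $[0,T]$ satisfy
\begin{equation}\label{eq:key}
\KL(P^T\|Q^T)\le\frac{T\,r\,m^2}{2(1-m)} .
\end{equation}
This inequality has no boundary term, because $Q$ does not depend on its past. The theorem follows by taking $r=r_T$ and $m$ proportional to $H(r_T)$.

\parhead{Relation to the literature.} The problem, the class and the rate are due to \citet{HM2026a}. We also take two ideas from that paper: trading slow excitation for baseline at a fixed mean intensity, and bounding a divergence by the variance of an intensity. Our contribution is the choice of the two hypotheses, which makes the spectral and coupling arguments unnecessary.

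Comparisons with a Poisson process have a long history. \citet{DK2006} test a Poisson process against contiguous self-exciting alternatives with the same baseline, and their least favourable kernels are spread out in time. \citet{LBBHD2026} prove a lower bound for network recovery by comparing exponential Hawkes networks with a Poisson reference. They condition on the initial state and bound the divergence by a second moment, and Step~2 of Proposition~\ref{prop:kl} is the same kind of calculation. Divergence bounds for stationary Hawkes processes with compactly supported kernels appear in \citet{RBS2010}. The variance in Step~1 is classical and can be read off from the spectrum in \citet{Hawkes1971}; we derive the bound we need directly. In time series, the analogue of our construction is to perturb white noise near frequency zero, as in \citet{GRS1997}.

\parhead{Organisation.} Section~\ref{sec:setting} fixes the model and recalls the textbook facts that we use. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} compares the scope of the two proofs.

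\section{Setting}\label{sec:setting}

\subsection{Stationary Hawkes processes}

Let $\mu>0$, and let $\nu$ be a measure on $(0,\infty)$ with total mass $\rho<1$ and finite first moment. There is a unique stationary law with finite mean intensity under which $N$ has the intensity \eqref{eq:hawkes}--\eqref{eq:bernstein} relative to its own history $(\F_t)$ \citep{BM1996}. Under this law,
\[
\E\lambda(t)=\lb:=\frac{\mu}{1-\rho}.
\]
The choice $\nu=0$ gives the Poisson process of rate $\mu$.

We need two standard facts about stochastic intensities. The first concerns $M(\dd t)=N(\dd t)-\lambda(t)\,\dd t$ \citep[Chapters~II and~III]{Bremaud1981}. On a bounded interval $I$,
\begin{equation}\label{eq:mart}
\E\int_I g\,\dd N=\E\int_I g\lambda\,\dd t,\qquad\qquad \E\Big(\int_I h\,\dd M\Big)^2=\lb\int_I h^2\,\dd t,
\end{equation}
for predictable $g$ with $\E\int_I|g|\lambda\,\dd t<\infty$ and for bounded deterministic $h$.

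The second is the likelihood formula (\citealp{Jacod1975}; \citealp[Section~7.2]{DVJ2003}). Given $\F_0$, the law of $N$ on $(0,T]$ has a density $L$ with respect to the Poisson law of rate $\lb$, and
\begin{equation}\label{eq:lik}
\log L=\int_{(0,T]}\log\frac{\lambda(t)}{\lb}\,N(\dd t)-\int_0^T\big(\lambda(t)-\lb\big)\,\dd t .
\end{equation}

\subsection{The class}

We work with the class of \citet{HM2026a}, unchanged.

\begin{definition}\label{def:class}
Fix constants $r_\star\in(0,1]$, $c_+>0$, $\rho_{\max}<1$, $A<\infty$ and $0<\mu_{\min}\le\mu_{\max}$. An envelope is a continuous non-decreasing function $H:(0,r_\star)\to(0,\infty)$ with $H(0+)=0$. A pair $(\mu,\nu)$ belongs to $\CH$ when
\begin{gather*}
\mu_{\min}\le\mu\le\mu_{\max},\qquad \nu((0,\infty))\le\rho_{\max},\qquad \int s\,\nu(\dd s)\le A,\\
\nu((0,s])\le c_+H(s)\quad\text{for all }s\in(0,r_\star).
\end{gather*}
\end{definition}

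\subsection{Observation scheme and risk}

The data are the points of the stationary process in $[0,T]$, and nothing is known about earlier points. For a law $P$ of the process, $P^T$ denotes the law of these data. Taking the infimum over all estimators based on them, we set
\[
\mathcal R_T(\CH)=\inf_{\hat\rho}\ \sup_{(\mu,\nu)\in\CH}\E_{\mu,\nu}\big|\hat\rho-\nu((0,\infty))\big| .
\]
We write $\KL$ for the Kullback--Leibler divergence and $\TV(P,Q)=\sup_B|P(B)-Q(B)|$. Pinsker's inequality states that $\TV\le\sqrt{\KL/2}$ \citep[Lemma~2.5]{Tsybakov2009}.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $0<c_0\le C_0\le c_+$. Suppose that some $(\mu_0,\nu_0)\in\CH$ satisfies $\mu_0<\mu_{\max}$ and
\begin{equation}\label{eq:nulltail}
c_0H(s)\le\nu_0((0,s])\le C_0H(s)\qquad(0<s<r_\star).
\end{equation}
Put $\rho_0=\nu_0((0,\infty))$ and define $r_T$ by
\begin{equation}\label{eq:rT}
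T\,r_T\,H(r_T)^2=\kappa_0:=\frac{(1-\rho_0)^3}{4C_0^2}.
\end{equation}
Then, for all sufficiently large $T$,
\begin{equation}\label{eq:mainbound}
\mathcal R_T(\CH)\ \ge\ \frac{3C_0}{8}\,H(r_T).
\end{equation}
In particular, $\liminf_{T\to\infty}\mathcal R_T(\CH)/H(r_T)\ge c_0/8$.
\end{theorem}

Since $rH(r)^2$ increases strictly and continuously from $0$, equation~\eqref{eq:rT} has exactly one solution for large $T$, and this solution tends to $0$. The last assertion of the theorem is Theorem~3.1 of \citet{HM2026a}, which makes the additional assumption $H(r_T)^2\log T\to0$. The two corollaries drawn there follow as before.

\begin{corollary}[Rates]\label{cor:rates}
In the setting of Theorem~\ref{thm:main}, $\sqrt T\,\mathcal R_T(\CH)\to\infty$. If $H(r)=r^\gamma$ with $0<\gamma<1$, then $\mathcal R_T(\CH)\ge\frac38C_0(\kappa_0/T)^{\gamma/(2\gamma+1)}$ for large $T$.
\end{corollary}

\begin{proof}
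Equation~\eqref{eq:rT} gives $TH(r_T)^2=\kappa_0/r_T\to\infty$ in general, and $r_T^{2\gamma+1}=\kappa_0/T$ for the power law. Substitute in~\eqref{eq:mainbound}.
\end{proof}

\begin{remark}[Logarithmic envelopes]
For $H(r)=(\log(1/r))^{-\beta}$ we have $\log(1/r_T)\sim\log T$, so~\eqref{eq:mainbound} is a bound of order $(\log T)^{-\beta}$. The condition $H(r_T)^2\log T\to0$ excludes the range $0<\beta\le1/2$, which is now covered.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Two-point construction}

For $\mu>0$, $r>0$ and $0<m<1$, put $\lb=\mu/(1-m)$ and consider the stationary laws
\begin{equation}\label{eq:pair}
P\ \text{ with parameters }(\mu,\,m\delta_r),\qquad\qquad Q\ \text{ with parameters }(\lb,\,0).
\end{equation}
Thus $P$ has kernel $mre^{-rt}$ and branching ratio $m$, while $Q$ is Poisson and has branching ratio $0$. Both have mean intensity $\lb$.

\begin{lemma}\label{lem:pair}
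In the setting of Theorem~\ref{thm:main}, take $\mu=\mu_0$, $r=r_T$ and $m=C_0H(r_T)$. For large $T$ we have $m\le\rho_0$, and both parameter pairs in~\eqref{eq:pair} lie in $\CH$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nulltail}, $\nu_0\ne0$, so $\rho_0>0$ and $A>0$. As $r\to0$ and $m\to0$, we eventually have $m\le\rho_0\le\rho_{\max}$, $mr\le A$ and $\mu_0\le\lb\le\mu_{\max}$. The mass that $m\delta_r$ gives to $(0,s]$ is $0$ for $s<r$, and is $C_0H(r)\le c_+H(s)$ for $r\le s<r_\star$.
\end{proof}

\subsection{The Kullback--Leibler divergence on a window}

\begin{proposition}\label{prop:kl}
For every $T>0$, the laws in~\eqref{eq:pair} satisfy~\eqref{eq:key}. More precisely,
\[
\KL(P^T\|Q^T)\ \le\ \frac{T\,\Var_P\,\lambda(0)}{\lb}\ \le\ \frac{T\,r\,m^2}{2(1-m)} .
\]
\end{proposition}

\begin{proof}
All expectations are under $P$.

\emph{Step 1: the variance.} The intensity jumps by $mr$ at each event and relaxes towards $\mu$ at rate $r$ between events. With $b=r(1-m)$, so that $r\mu=b\lb$, this reads
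\[
\dd\lambda=-r(\lambda-\mu)\,\dd t+mr\,\dd N=-b(\lambda-\lb)\,\dd t+mr\,\dd M .
\]
Solving this linear equation pathwise from time $-u$ gives
\[
\lambda(0)-\lb=e^{-bu}\big(\lambda(-u)-\lb\big)+mr\int_{[-u,0)}e^{bs}\,M(\dd s).
\]
The first term on the right has $L^1$ norm at most $2\lb e^{-bu}$, so the second converges in probability to $\lambda(0)-\lb$ as $u\to\infty$. Fatou's lemma and the isometry in~\eqref{eq:mart} yield
\[
\Var\,\lambda(0)\le m^2r^2\,\lb\int_{-\infty}^0e^{2bs}\,\dd s=\frac{\lb\,r\,m^2}{2(1-m)} .
\]

\emph{Step 2: the divergence.} The law $P^T$ is the average of the conditional laws $P^T(\,\cdot\mid\F_0)$, and each of these has the density~\eqref{eq:lik} with respect to the \emph{same} law $Q^T$. By Jensen's inequality for $x\log x$,
\[
\KL(P^T\|Q^T)\le\E\,\KL\big(P^T(\,\cdot\mid\F_0)\,\big\|\,Q^T\big)=\E\log L .
\]
The second integral in~\eqref{eq:lik} has mean zero. To the first we apply~\eqref{eq:mart}, which is allowed because $\lambda\,|\log(\lambda/\lb)|\le\lb+\lambda^2/\lb$ is integrable by Step~1. Stationarity and $\log x\le x-1$ then give
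\[
\E\log L=T\,\E\Big[\lambda(0)\log\frac{\lambda(0)}{\lb}\Big]\le T\,\E\Big[\lambda(0)\Big(\frac{\lambda(0)}{\lb}-1\Big)\Big]=\frac{T\,\Var\,\lambda(0)}{\lb}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\mu$, $r$ and $m$ as in Lemma~\ref{lem:pair}, with $T$ large. By~\eqref{eq:rT}, $Trm^2=(1-\rho_0)^3/4\le(1-m)/4$. Proposition~\ref{prop:kl} gives $\KL(P^T\|Q^T)\le1/8$, and hence $\TV(P^T,Q^T)\le1/4$ by Pinsker's inequality.

We finish with Le Cam's two-point argument. Let $p$ and $q$ be densities of $P^T$ and $Q^T$ with respect to a common measure. Every estimator satisfies $|\hat\rho-m|+|\hat\rho|\ge m$, so
\[
\E_P|\hat\rho-m|+\E_Q|\hat\rho|\ \ge\ m\int\min(p,q)\ =\ m\big(1-\TV(P^T,Q^T)\big)\ \ge\ \frac{3m}{4}.
\]
One of the two risks on the left is therefore at least $3m/8=\frac38C_0H(r_T)$. Both hypotheses lie in $\CH$, which proves~\eqref{eq:mainbound}. The last assertion follows from $C_0\ge c_0$. \qed

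\section{Discussion}\label{sec:discussion}

\parhead{The role of the assumptions.} Besides fixing the constants, the pair $(\mu_0,\nu_0)$ serves only to ensure that $\mu_{\min}<\mu_{\max}$, $\rho_{\max}>0$ and $A>0$. The lower bound does not require a kernel with a heavy tail: one slow exponential mode, allowed to move with $T$, is enough.

Nor does it matter that the class contains the zero kernel. One may replace $Q$ by the law with parameters $(\lb(1-\varepsilon),\varepsilon\delta_r)$, $0<\varepsilon<m$, which also lies in $\CH$. By Proposition~\ref{prop:kl}, its restriction to $[0,T]$ tends to $Q^T$ in total variation as $\varepsilon\downarrow0$, so~\eqref{eq:mainbound} holds over the non-zero kernels of $\CH$ as well.

\parhead{Limitations.} Our two hypotheses have small branching ratios, whereas those of \citet{HM2026a} approach $(\mu_0,\nu_0)$. The original proof therefore also applies to subclasses in which $\rho$ stays near $\rho_0$. That refinement is not part of the statement of the theorem, and our argument does not give it. We have not revisited the matching upper bound for power-law envelopes in \citet{HM2026a}, or the near-critical regime studied in \citet{HM2026b}.

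\end{document}
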